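\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\re{{\mathbb R}}
\def\G{{\mathcal G}}
\def\Z{{\mathcal Z}}
\def\F{{\mathcal F}}
\def\vs{\varsigma}
\def\ga{\gamma}
\def\la{\lambda}
\def\eps{\varepsilon}

\begin{document}
\title{Rigidity of stable Anosov optical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an Anosov optical hypersurface in the twisted cotangent bundle of a
closed manifold of dimension $n\geq 3$. For odd $n$ we prove that $\Sigma$ is stable
only if it is of contact type, with no assumption on the Anosov splitting. For even
$n$ and weak bundles of class $C^1$ we prove that the only other stable examples are,
up to finite covers and isomorphism of Hamiltonian structures, the energy levels of
K\"ahler magnetic fields on complex hyperbolic manifolds. This confirms a conjecture
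of Merry and Paternain. Both results come from a theorem on invariant closed
2-forms, which also applies to the regularity of the Anosov splitting of magnetic
flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq 3$, with cotangent bundle
$\pi:T^*M\to M$ and Liouville form $\la$. Fix a smooth closed 2-form $\Omega$ on $M$.
A closed hypersurface $\Sigma\subset T^*M$ is {\it optical} if it cuts every fibre
transversally in a sphere with positive definite second fundamental form. The main
examples are the energy levels of magnetic flows. We write $\omega$ for the
restriction of $-d\la+\pi^*\Omega$ to $\Sigma$, and $X$ for a nowhere vanishing vector
field spanning the kernel of $\omega$. We call $\Sigma$ {\it Anosov} if the flow of $X$
is Anosov. The splitting $T\Sigma=\re X\oplus E^s\oplus E^u$ depends on the choice of
$X$, but the {\it weak bundles} $\re X\oplus E^s$ and $\re X\oplus E^u$ do not.

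The hypersurface is {\it stable} if it carries a smooth 1-form $\tau$ with
$\tau(X)>0$ and $i_Xd\tau=0$. It is of {\it contact type} if $\tau$ can be chosen with
$d\tau=\pm\omega$, which forces $\Omega$ to be exact. Stability is the condition
under which Symplectic Field Theory and Rabinowitz Floer homology extend beyond the
contact case, see \cite{CFP1}. For an Anosov hypersurface it says that
$E^s\oplus E^u$ is smooth for some choice of $X$.

There are stable Anosov hypersurfaces with $\Omega$ not exact. Take a closed complex
hyperbolic manifold and let $\Omega$ be a non-zero multiple of its K\"ahler form. The
Anosov levels of the kinetic energy are locally homogeneous, hence stable. We call
them {\it K\"ahler levels}. W.~Merry and G.~Paternain conjectured in the introduction
of \cite{MP} that they are the only stable Anosov levels with $C^1$ weak bundles
which are not of contact type. Our first result is the following.

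\medskip

\noindent {\bf Theorem A.} {\it Let $\Sigma\subset T^*M$ be an Anosov optical
hypersurface.
\begin{enumerate}
\item If $n$ is odd, $\Sigma$ is stable if and only if it is of contact type.
\item If $n$ is even and the weak bundles are of class $C^1$, $\Sigma$ is stable if
and only if either it is of contact type, or a finite cover of $(\Sigma,\omega)$ is
isomorphic to a K\"ahler level.
\end{enumerate}}

\medskip

An isomorphism here is a diffeomorphism that matches the 2-forms. No more can be
asked of optical hypersurfaces, since the hypotheses survive small Hamiltonian
isotopies. When $\Sigma$ is defined by a Riemannian metric, we do not claim that the
metric itself is complex hyperbolic. We also do not know whether the $C^1$ hypothesis
in (2) can be removed.

Theorem A will be deduced from a statement about invariant 2-forms. Let $\Z$ be the
space of continuous 2-forms $\vs$ on $\Sigma$ that are closed in the sense of
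distributions and satisfy $i_X\vs=0$. For $n=3$ we also require that $\vs$ have zero
integral over the fibres of $\Sigma\to M$. These forms are invariant under the flow,
and $\Z$ contains $\omega$ and $d\tau$.

\medskip

\noindent {\bf Theorem B.} {\it Let $\Sigma\subset T^*M$ be an Anosov optical
hypersurface.
\begin{enumerate}
\item If $n$ is odd, then $\Z=\re\,\omega$.
\item Let $n$ be even and let $\Sigma$ be stable with weak bundles of class $C^1$.
Suppose $\Z$ contains a smooth form that is not a multiple of $\omega$. Then the weak
bundles are smooth, and there is a diffeomorphism from a finite cover of $\Sigma$ to
the unit sphere bundle of a closed complex hyperbolic manifold which takes
characteristics to geodesics and $\omega$ to a locally homogeneous form.
\end{enumerate}}

\medskip

The extra condition for $n=3$ is needed because of hyperbolic 3-manifolds, see
\cite{CFP2}. The closest earlier results are these:

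\begin{enumerate}
\item U.~Hamenst\"adt \cite{Ha} studied invariant 2-forms of geodesic flows in negative
curvature with $C^1$ Anosov splitting, and proved that the exact ones are multiples of
$d\la$. Her argument was adapted to exact magnetic fields in \cite{Pa}.
\item K.~Cieliebak, U.~Frauenfelder and G.~Paternain \cite{CFP1} showed that high energy
levels of non-exact magnetic fields are not stable when $n$ is even and the metric
is negatively curved and strictly $1/4$-pinched.
\item Merry and Paternain \cite{MP} proved that a stable Anosov level of a Riemannian
magnetic flow is of contact type if $n$ is odd and the weak bundles are $C^1$, or if
$n$ is even and the flow is $1/2$-pinched. They assumed that $M$ admits a metric of
negative curvature. Their pinching condition excludes the K\"ahler levels.
\item For Anosov symplectomorphisms, A.~Gogolev and F.~Rodriguez Hertz \cite{GR}
conjecture that every continuous invariant exact 2-form vanishes. They prove this for
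a residual set, and near automorphisms of the 4-torus.
\end{enumerate}

\subsection{Regularity of the Anosov splitting}

Let $F$ be a Finsler metric on $M$. The magnetic flow of $(F,\Omega)$ is the
characteristic flow of the unit cosphere bundle, parametrized so that $\la(X)=1$.
N.~Dairbekov and G.~Paternain \cite[Theorem C]{DP2} proved that if this flow is Anosov
with $C^1$ splitting and $\Omega$ is exact, then $\Omega=0$. In \cite{DP1} they treated
arbitrary $\Omega$ on Riemannian surfaces. For arbitrary $\Omega$ in higher dimensions
we obtain:

\medskip

\noindent {\bf Theorem C.} {\it Suppose the magnetic flow of $(F,\Omega)$ is Anosov
and $\Omega\neq 0$.
\begin{enumerate}
\item If $n$ is odd, $E^s\oplus E^u$ is not of class $C^1$.
\item If $n$ is even, the Anosov splitting is $C^1$ and $E^s\oplus E^u$ is smooth,
then a finite cover of the energy level is isomorphic to a K\"ahler level.
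\end{enumerate}}

\subsection{Sketch of the proof of Theorem B}

The orbits of the lifted flow are the pairs of distinct points of a sphere $S$ at
infinity. As in \cite{Ot}, each form in $\Z$ defines a cross ratio on $S$. Our starting
point is a maximum principle: the cross ratio of a non-degenerate form can always be
increased by moving one of its points. This rests on the familiar estimate for the
area of a small quadrilateral (cf.\ \cite[Lemma B.7]{Li} and
\cite[Proposition 2.10]{Go}), and it needs no differentiability of the foliations.

After a multiple of $\omega$ is subtracted, a form $\sigma\in\Z$ has the property that
$\sigma+t\omega$ is non-degenerate for all $t\neq 0$. We apply the maximum principle to
these forms and let $t\to 0$. The cross ratio of $\sigma$ turns out to come from a
bounded alternating function $\kappa$ of three points, whose maximum in the third
variable does not depend on the first two. For a K\"ahler level $\kappa$ is Cartan's
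angular invariant, and it is extremal exactly on triples lying in a chain. Extremal
triples play a similar role in \cite{BIW}.

For odd $n$ we carry a near maximum of $\kappa$ along a family of paths that sweeps
out the sphere. The result is so spread out that it must meet the near minima, and so
$\kappa=0$. This is a nonlinear relative of the argument of Brin and Gromov \cite{BG}
for frame flows.

For even $n$ we use the kernel of $\sigma$, as do \cite{Ha,MP}. We show that its leaves
are surfaces made of extremal triples. At such a triple the Hessian of $\kappa$ is
definite, so the stable and unstable subspaces rotate monotonically along the leaves.
This monotonicity allows us to recover them algebraically from the jets of $\omega$
and $\sigma$. They are therefore smooth, and the classification of Benoist, Foulon
and Labourie \cite{BFL} applies.

Section 3 sets up the cross ratios in all dimensions and settles the odd case.
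Section 4 treats the even case.

\section{Theorem B implies Theorem A}

We first note that a $C^1$ form $\tau$ with $\tau(X)>0$ is never closed. Indeed,
$H^1(\Sigma,\re)=\pi^*H^1(M,\re)$ and $[\omega]=\pi^*[\Omega]$. If $\tau$ were closed, the
class of the volume form $\tau\wedge\omega^{n-1}$ would come from $H^{2n-1}(M,\re)=0$.
Note also that stability and the contact type property descend from finite covers,
by averaging $\tau$ over the deck group of a normal cover. This gives the ``if''
statements.

Now let $\tau$ be a stabilizing form. If $d\tau=c\,\omega$, then $c\neq0$ and $\Sigma$ is
of contact type. Otherwise Theorem B shows that $n=2m$ is even and that, in a finite
cover, $\omega$ is a locally homogeneous form annihilated by the geodesic vector
field. It remains to identify these forms.

Let $G$ be the identity component of the isometry group of a rank one symmetric
space $G/K$ of non-compact type. The unit sphere bundle is $G/K_0$, where $K_0$ is the
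centralizer in $K$ of the generator $H\in\mathfrak g$ of the geodesic flow. By
Whitehead's lemma, every closed left-invariant 2-form on $G$ is
\[\omega_W(\xi,\eta)=\langle W,[\xi,\eta]\rangle\]
for some $W\in\mathfrak g$, where $\langle\,,\rangle$ is the Killing form. It is annihilated
by $\re H\oplus\mathfrak k_0$ exactly when
\begin{equation}\label{centre}
W\in\re H\oplus(\mbox{centre of }\mathfrak k_0).
\end{equation}

For $\mathfrak g=\mathfrak{su}(m,1)$ this centre is spanned by one element $Z$, so
$\omega=\omega_{aH+bZ}$. Non-degeneracy on the root space of the long root gives
$a\neq 0$. If $b=0$, then $\Sigma$ is of contact type, so assume $b\neq0$. The element
$H$ lies in a subalgebra $\mathfrak{su}(1,1)$ that commutes with $K_0$, and the centre of
$\mathfrak k$ is spanned by $Z+Z_1$ with $Z_1\in\mathfrak{su}(1,1)$ elliptic and orthogonal to
$H$. Choose $s>0$ so that $sH+bZ_1$ and $aH$ have the same Killing norm. These two
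elements are then conjugate under $SU(1,1)$. Right translation by the conjugating
element is a diffeomorphism of the compact quotient of $G/K_0$, and it takes $\omega$ to
$s\,\omega_H+b\,\omega_{Z+Z_1}$. Here $\omega_H$ is a non-zero multiple of $d\la$, and
$\omega_{Z+Z_1}$ is a non-zero multiple of the pull-back of the K\"ahler form. This is
a K\"ahler level.

\section{Proof of Theorem B in odd dimensions}

The parity of $n$ plays no role until Subsection \ref{endodd}.

\subsection{The orbit space}

Put $d=n-1$ and $\Gamma=\pi_1(M)$. The lift $\widetilde\Sigma\subset T^*\widetilde M$ is simply
connected because $d\geq2$. The flow preserves a smooth volume, so it is transitive
and its closed orbits are dense. We fix a metric on $\Sigma$ in which the flow strictly
contracts $E^s$ and strictly expands $E^u$ for all positive times.

We need one consequence of convexity: the weak bundles are transverse to the fibres
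of $\Sigma\to M$. See \cite{PP,P3,CGIP}, and \cite[Section 2]{DP2} for the reduction of
optical hypersurfaces to magnetic flows. The next lemma is a version of a theorem
of Klingenberg \cite{Kl}.

\begin{Lemma}\label{orbit}
The group $\Gamma$ is Gromov hyperbolic and its boundary $S$ is homeomorphic to $S^d$.
The orbit space $\G$ of the flow on $\widetilde\Sigma$ is a smooth manifold. The backward and
forward endpoints of orbits define an equivariant homeomorphism
\[\G\to\{(x,y)\in S\times S:\ x\neq y\}.\]
The weak stable leaves correspond to the {\rm rows} $y={\rm const}$, and the weak
unstable leaves to the {\rm columns} $x={\rm const}$.
\end{Lemma}

\begin{proof}
A weak stable leaf $W\subset\widetilde\Sigma$ is transverse to the compact fibres. Hence it
covers $\widetilde M$, and $\pi|_W$ is a uniformly bi-Lipschitz diffeomorphism. Being simply
connected, $W$ is a product $\re^d\times\re$ whose slices are strong stable leaves, and the
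flow translates the second factor. So orbits are uniform quasi-geodesics, the flow is
proper, and $\G$ is a manifold.

Join two points of $W$ by following their forward orbits to the first slice in which
these are at distance at most one, and crossing there. Since the flow contracts the
slices uniformly, these paths form uniformly thin triangles. By the criterion in
\cite[Proposition 3.1]{Bo}, $W$ is hyperbolic and the paths stay close to geodesics.
Taking limits of them, we see that $\partial W$ consists of the common forward end of
the orbits together with their backward ends, which are pairwise distinct. Thus
$S=\partial W$ is the one-point compactification of $\re^d$. The same holds for weak
unstable leaves.

The endpoint map is continuous and proper, since orbits are uniform quasi-geodesics.
It is injective on each weak leaf, so it is locally injective by the local product
structure. By invariance of domain it is a covering, and its target is simply
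connected.
\end{proof}

We keep the notation $E^s$ and $E^u$ for the tangent bundles of the rows and columns.
Small transversals to the flow give charts of $\G$ with uniform geometry, and lengths
in $\G$ are always measured in such a chart. The {\it periodic points} of $\G$ are the
pairs $(\ga^-,\ga^+)$ of repelling and attracting fixed points of elements
$\ga\neq1$ of $\Gamma$. A {\it triple} will mean three distinct points of $S$. The space
of triples is connected.

For a triple $(x,y,z)$, consider the point of the orbit $(x,y)$ whose strong unstable
distance to the orbit $(x,z)$ equals one, and let $\rho(z)$ be its time coordinate. It
is defined up to a constant depending on $(x,y)$. It tends to $+\infty$ as $z\to y$ and
to $-\infty$ as $z\to x$. For each $R$, the set of $(x,y,z,z')$ with
$|\rho(z)-\rho(z')|\leq R$ is compact modulo $\Gamma$.

\subsection{Cross ratios}

A form $\vs\in\Z$ descends to a $\Gamma$-invariant form on $\G$ that vanishes on $E^s$ and on
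$E^u$. Following \cite{Ka,Ha,MP}, write $\vs=\omega(L_\vs\cdot,\cdot)$. The endomorphism
$L_\vs$ preserves $E^s$ and $E^u$, and its two restrictions are adjoint. By transitivity
its characteristic polynomial is constant. Hence $\vs-c\,\omega$ is non-degenerate at
every point of $\G$, unless $c$ is one of the finitely many eigenvalues of $L_\vs$.

Since $\G$ is homotopy equivalent to a fibre, $\vs$ has zero integral over every
2-cycle. (Stokes' theorem holds for $\vs$ by mollification.) So every loop in $\G$ bounds
a well defined $\vs$-area. If $\{x,x'\}\cap\{y,y'\}=\emptyset$, let $[x,x';y,y']_\vs$ be the
area bounded by a loop
\[(x,y)\to(x',y)\to(x',y')\to(x,y')\to(x,y)\]
with sides in rows and columns. Rows and columns are contractible and isotropic, so
the choice of sides does not matter. This cross ratio is continuous,
$\Gamma$-invariant, and additive in each of the two pairs.

Suppose $(x',y)$ and $(x,y')$ are obtained from $(x,y)$ by small displacements
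$v\in E^s$ and $u\in E^u$. Since $\vs$, $E^s$ and $E^u$ are continuous, the rescaled loop is
$C^1$-close to a parallelogram, and
\begin{equation}\label{small}
[x,x';y,y']_\vs=\vs(v,u)+o(|v|^2+|u|^2)
\end{equation}
uniformly. In particular the cross ratio determines $\vs$.

\begin{Lemma}[The maximum principle]\label{step}
Let $\vs_0,\vs_1\in\Z$ be such that all their convex combinations are non-degenerate.
There is $c>0$ with the following property. For all small $\delta>0$ there are paths
$z_t\in S\setminus\{x,y\}$, $0\leq t\leq1$, with $z_0=z$, depending continuously and
equivariantly on the triple $(x,y,z)$, such that
\[[x,y;z,z_1]_{\vs_i}\geq c\,\delta^2\qquad(i=0,1).\]
Moreover $|[x,y;z,z_t]_\vs|\leq C\delta^2$ for each $\vs\in\Z$, where $C$ depends only on
$\vs$.
\end{Lemma}

\begin{proof}
The orbits $(x,z)$ and $(y,z)$ lie in one weak stable leaf. There is a unique point
$p$ of the first whose strong stable distance to the second is $\delta$. Let
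$\delta v\in E^s(p)$ be the displacement, in exponential coordinates of the strong stable
leaf. No convex combination of the covectors $\vs_i(v,\cdot)$ on $E^u(p)$ vanishes. So
the unit vector $u\in E^u(p)$ that bisects their duals satisfies $\vs_i(v,u)\geq 2c$, with
$c>0$ uniform. Let $z_t$ be the forward endpoint of the point of the strong unstable
leaf of $p$ with exponential coordinate $t\delta u$, and apply (\ref{small}).
\end{proof}

Call $\vs$ {\it positive} if there are $c,C>0$ such that
\[[x,y;z,z']_\vs\geq c\,(\rho(z')-\rho(z))-C\qquad\mbox{whenever }\rho(z')\geq\rho(z).\]
In that case $[x,y;z,z']_\vs$ tends to $+\infty$ as $z'\to y$ and to $-\infty$ as $z'\to x$.
Call $\vs$ {\it proper} if $\vs$ or $-\vs$ is positive.

\begin{Lemma}\label{proper}
Non-degenerate forms in $\Z$ are proper. For each $\vs\in\Z$ there is at most one
$c\in\re$ for which $\vs-c\,\omega$ is not proper.
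\end{Lemma}

\begin{proof}
Let $\vs$ be non-degenerate. Iterating Lemma \ref{step} with $\vs_0=\vs_1=\vs$ gives points
$z_j$ with $[x,y;z,z_j]_\vs\geq jc\delta^2$. By cocompactness, each step changes $\rho$ by at
most some $R$, and the cross ratio of two points whose values of $\rho$ differ by at
most $R$ is bounded. So there is a uniform $j_0$ such that $|\rho(z_j)-\rho(z)|>R$ for
$j\geq j_0$. The sign of $\rho(z_j)-\rho(z)$ is then independent of $j\geq j_0$, and by
connectedness it is independent of the triple. Also $|\rho(z_j)|\to\infty$.

Suppose the sign is $+$ and $\rho(z')\geq\rho(z)$. Then $|\rho(z_j)-\rho(z')|\leq R$ for some
$j$, and necessarily $j\geq(\rho(z')-\rho(z))/R-1$. Hence $\vs$ is positive. If the sign is
$-$, the same argument shows that $-\vs$ is positive.

In particular $\omega$ is proper. Its sign is irrelevant to Theorem B, and from now on
{\it we assume that $\omega$ is positive}. Given $c_1<c_2$, choose $c\in(c_1,c_2)$ that is
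not an eigenvalue of $L_\vs$. If $\vs-c\,\omega$ is positive, so is $\vs-c_1\omega$. If
$c\,\omega-\vs$ is positive, so is $c_2\omega-\vs$.
\end{proof}

\subsection{The angular invariant}

In this subsection $\sigma\in\Z$ is a form for which $L_\sigma$ {\it has no non-zero real
eigenvalue}. From here on, a cross ratio without subscript is that of $\sigma$.

\begin{Lemma}[Sliding]\label{slide}
Given $T\in\re$ and $\eps>0$, there are paths $z_t\in S\setminus\{x,y\}$, $0\leq t\leq1$, with
$z_0=z$, depending continuously on the triple $(x,y,z)$, such that
\[|[x,y;z,z_1]_\omega-T|<\eps\qquad\mbox{and}\qquad[x,y;z,z_t]>-\eps\quad\mbox{for all }t.\]
\end{Lemma}

\begin{proof}
Let $T\geq0$, and choose $\eta>0$ with $\eta T<\eps/2$. Lemma \ref{step} applies to $\omega$
and $\sigma+\eta\omega$. Concatenating its paths we get a path $z_t$, $t\geq0$. The numbers
$h_j=[x,y;z,z_j]_\omega$ increase strictly to infinity, and $[x,y;z,z_j]\geq-\eta h_j$.
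Stop the path at the time when the piecewise linear interpolation of the $h_j$ equals
$T$. This time is continuous in the triple. During one step both cross ratios vary by
$O(\delta^2)$, so for small $\delta$ the stopped path has the required properties. For $T<0$
use $-\omega$ and $\sigma-\eta\omega$.
\end{proof}

\begin{Lemma}\label{kappa}
There are a constant $\mu\geq0$ and a continuous, $\Gamma$-invariant, alternating function
$\kappa$ of triples such that
\begin{equation}\label{coc}
[x,x';y,y']=\kappa(x,x',y')-\kappa(x,x',y)=\kappa(x,y,y')-\kappa(x',y,y').
\end{equation}
For all $x\neq y$, the function $\kappa(x,y,\cdot)$ has maximum $\mu$ and minimum $-\mu$, and
both are attained arbitrarily close to $x$ and to $y$. If $\mu=0$, then $\sigma=0$.
\end{Lemma}

\begin{proof}
Fix a triple $(x,y,z_0)$ and put $h(z)=[x,y;z_0,z]_\omega$ and $k(z)=[x,y;z_0,z]$. The
level sets of $h$ are compact. Apply Lemma \ref{slide} and let $\eps\to0$: for each $z$,
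every level set of $h$ contains a point at which $k\geq k(z)$. So $k$ has a global
maximum, attained on every level set. The same holds for the minimum, as we see by
using $-\sigma$. Set
\[\kappa(x,y,z)=k(z)-\tfrac12(\max k+\min k).\]
This does not depend on $z_0$, it is $\Gamma$-invariant, and it is antisymmetric in $x,y$.
It satisfies the first equality in (\ref{coc}). By positivity of $\omega$, the set
$\{h=0\}$ stays in a fixed compact set when $(x,y)$ varies slightly. Hence $\max k$,
$\min k$ and $\kappa$ are continuous. The maximum of $\kappa(x,y,\cdot)$ is a continuous
invariant function on $\G$, so it is a constant $\mu$.

Now let $f(z)=\kappa(x,y,z)-\kappa(x',y,z)$. By additivity $f(z')-f(z)=[x,x';z,z']$, so $f$
has a limit as $z\to y$. Both terms of $f$ have upper limit $\mu$ there, so this limit is
zero. Thus $f(z)=[x,x';y,z]$, which is the second equality in (\ref{coc}). It can be
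written as
\[\kappa(x,x',y)=\kappa(x,x',z)+\kappa(x',y,z)+\kappa(y,x,z).\]
The right hand side is cyclically symmetric in $x,x',y$, so $\kappa$ is alternating. The
last assertion follows from (\ref{small}).
\end{proof}

By (\ref{coc}), $\kappa(x,y,z)-\kappa(x',y,z)\to0$ as $z\to y$, uniformly on compact sets of
triples $(x,x',y)$. In words, a point of the triple may be moved freely when the other
two are close together.

\subsection{End of the proof of Theorem B in odd dimensions}\label{endodd}

Let $d$ be even and $\vs\in\Z$. By transversality, the restriction of $E^s$ to a fibre of
$\Sigma$ is isomorphic to $TS^d$. This bundle has non-zero Euler class, so it has no
proper subbundle. The generalized eigenspaces of $L_\vs$ are continuous subbundles,
so $L_\vs$ has at most one real eigenvalue. Subtracting a multiple of $\omega$ we get a
form $\sigma$ as in the last subsection, and we must show that $\mu=0$.

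Identify $S$ with $\re^d\cup\{\infty\}$, let $w$ range over the unit sphere $S^{d-1}$, and fix
$\eps>0$. We move the pair $(0,\infty)$ to $(w,\infty)$, then to $(w,0)$, then to $(\infty,0)$,
and we carry a near maximum of $\kappa$ along.

Choose $z_1$ with $\kappa(0,\infty,z_1)=\mu$, so far out that $|z_1|>1$ and
$\kappa(w,\infty,z_1)>\mu-\eps$ for all $w$. Apply Lemma \ref{slide} to the triples
$(w,\infty,z_1)$ with $T$ very negative. We get points $z_2(w)$, as close to $w$ as we wish,
with
\[\kappa(w,\infty,z_2(w))>\mu-2\eps,\qquad\mbox{and so}\qquad\kappa(w,0,z_2(w))>\mu-3\eps.\]
Apply it again to the triples $(w,0,z_2(w))$ with $T$ very positive. We get points
$z_3(w)$, as close to $0$ as we wish, with
\[\kappa(w,0,z_3(w))>\mu-4\eps,\qquad\mbox{and so}\qquad\kappa(\infty,0,z_3(w))>\mu-5\eps.\]

We compute the degree of $z_3:S^{d-1}\to\re^d\setminus\{0\}$. All homotopies below take values
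in $\re^d\setminus\{0\}$. The map $z_2(w)-w$ is homotopic to $z_1-w$, hence to a constant unit
vector $e$. Let $I(z)=z/|z|^2$. The map $z\mapsto I(z)-w$ takes $S\setminus\{w,0\}$ to
$\re^d\setminus\{0\}$, so $I(z_3(w))-w$ is homotopic to $I(z_2(w))-w$. The first of these is
homotopic to $z_3$. Since $dI_w$ is the reflection in $w^\perp$, the second is homotopic to
\[w\mapsto e-2\langle e,w\rangle w,\]
which has degree $2$ because $d$ is even.

So the image of $z_3$ separates $0$ from $\infty$, and $\kappa(0,\infty,\cdot)<-\mu+5\eps$ on it. On
the other hand, sliding $z_1$ in both directions gives a path from a point arbitrarily
close to $0$ to a point arbitrarily close to $\infty$, on which
$\kappa(0,\infty,\cdot)>\mu-\eps$. The path meets the image of $z_3$, so $\mu<3\eps$. Hence $\mu=0$
and $\sigma=0$. \qed

\section{Proof of Theorem B in even dimensions}

In this section $d$ is odd and the weak bundles are $C^1$. The two leaf spaces are then
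$C^1$ manifolds. They give $S$ two $C^1$ structures, one for each factor, for which the
embedding $\G\subset S\times S$ is a $C^1$ chart.

\subsection{The kernel foliation}

Let $\sigma\in\Z$ be smooth, degenerate and not zero. Let $2r$ be its maximal rank and put
$k=d-r$, so that $0<k<d$. On the open invariant set $U\subset\G$ where the rank is $2r$,
the kernel $K^s\oplus K^u$ of $\sigma$ is tangent to a smooth foliation $\F$. The bundles $K^s$
and $K^u$ foliate the parts of the rows and columns that lie in $U$. We write
$A(x,y)\times\{y\}$ and $\{x\}\times B(x,y)$ for their leaves through $(x,y)$, so that $A(x,y)$ and
$B(x,y)$ are $k$-dimensional subsets of $S$. These leaves form two transverse foliations
of each leaf of $\F$. Hence each leaf of $\F$ is locally a product in $S\times S$.

Locally $\F$ is given by a submersion $\Pi$ to a symplectic manifold of dimension $2r$,
whose form pulls back to $\sigma$. It maps rows and columns onto Lagrangian
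submanifolds, which vary continuously in the $C^1$ topology. Over a path or a disc in
a leaf, linear holonomy identifies the normal spaces of $\F$ with one symplectic vector
space $(V,\sigma)$. At $(x,y)$ we have
\[V=\ell^u(x)\oplus\ell^s(y),\qquad\ell^u(x)=d\Pi(E^u),\qquad\ell^s(y)=d\Pi(E^s).\]
As the notation indicates, $\ell^u(x)$ does not change when $y$ moves in $B$, since it is
the tangent space of the image of the column at a fixed point. Likewise $\ell^s(y)$ does
not change when $x$ moves in $A$.

The next lemma is the one place where the $C^1$ hypothesis is essential.

\begin{Lemma}\label{rect}
Let $(x,y)\in U$. Let $a$ be a compact arc in $A(x,y)$ starting at $x$, and $b$ a compact arc
in $B(x,y)$ starting at $y$. If $a\cap b=\emptyset$, then $a\times b$ lies in $U$ and in a single leaf
of $\F$. In particular $[x',x'';y',y'']=0$ for $x',x''\in a$ and $y',y''\in b$.
\end{Lemma}

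\begin{proof}
Consider the set of $t$ for which $a\times b[0,t]$ lies in the leaf. It is open, because
leaves are locally products. To see that it is closed, suppose that $a\times b[0,t_*)$ lies
in the leaf. It is enough to show that $\sigma$ has rank $2r$ on $a\times\{b(t_*)\}$.

Let $(w,z)\in a\times b[0,t_*)$ and $v\in T_wS$. We claim that the class of $d\Pi_{(w,z)}v$ in
$V/\ell^u(w)$ does not depend on $z$. This is a local question. Let $w_\eps$ be a curve with
initial velocity $v$. For two nearby points $z,z'\in b$ we have $\Pi(w,z)=\Pi(w,z')$. The
points $\Pi(w_\eps,z)$ and $\Pi(w_\eps,z')$ are at distance $O(\eps)$ from this point. Both lie in
the image of the column $w_\eps$, whose tangent spaces there tend to $\ell^u(w)$. So their
difference is within $o(\eps)$ of $\ell^u(w)$, which proves the claim. In the same way, for
$u\in T_zS$ the class of $d\Pi_{(w,z)}u$ in $V/\ell^s(z)$ does not depend on $w$.

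These classes can therefore be computed on the sets $a\times\{y\}$ and $\{x\}\times b$, which are
compact subsets of $U$. Fix a Euclidean structure on $V$ with the symplectic volume. We
can choose $v_1,\dots,v_r\in T_wS$ and $u_1,\dots,u_r\in T_zS$, bounded independently of
$(w,z)$, whose classes are orthonormal bases of $V/\ell^u(w)$ and $V/\ell^s(z)$. Then
$|\det\sigma(v_i,u_j)|$ at $(w,z)$ is the volume spanned by all the vectors $d\Pi v_i$ and
$d\Pi u_j$. The $d\Pi u_j$ span a volume at least $1$ in $\ell^u(w)$, and the $d\Pi v_i$ span volume
$1$ modulo $\ell^u(w)$. So the determinant is at least $1$ in absolute value, and the rank
does not drop at $t=t_*$.
\end{proof}

\begin{Lemma}\label{same}
Let $(x,x',y)$ be a triple. Suppose that $z\mapsto[x,x';y,z]$ has a maximum or a minimum at
$z=y$, and that the forward orbit of $(x,y)$ in $\Sigma$ accumulates on a point where $\sigma$
has rank $2r$. Then $x'\in A(x,y)$. The analogous statement holds for columns and backward
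orbits.
\end{Lemma}

\begin{proof}
The orbits $(x,y)$ and $(x',y)$ are forward asymptotic. Applying an element of $\Gamma$, we
may assume that both are as close as we like to a fixed point of $U$, inside a fixed
chart of $\F$. Suppose that $v=\Pi(x',y)-\Pi(x,y)$ is not zero. Its direction is close to
$\ell^s$. We can choose $z$ so that $u=\Pi(x,z)-\Pi(x,y)$ has the same length as $v$ and
$|\sigma(v,u)|\geq c|v|^2$, with either sign. The cross ratio $[x,x';y,z]$ is the area of the
projected quadrilateral. Its sides lie in Lagrangian submanifolds that are nearly
parallel to $\ell^s$ or $\ell^u$, so as in (\ref{small}) its area is $\sigma(v,u)+o(|v|^2)$. Thus the
cross ratio takes both signs, a contradiction. So the two points lie in one plaque.
\end{proof}

Fix a periodic point $(x_0,y_0)=(\ga^-,\ga^+)$ in $U$, and put $A=A(x_0,y_0)$ and
$B=B(x_0,y_0)$. The element $\ga$ contracts the column $x_0$ to $y_0$, and $\ga^{-1}$ contracts the
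row $y_0$ to $x_0$. So this row and this column lie in $U$. Moreover $B$ is the increasing
union of the images of a small disc under $\ga^{-j}$. It is therefore a properly embedded
copy of $\re^k$ in $S\setminus\{x_0\}$, and $B\cup\{x_0\}$ is a topological $k$-sphere.

\begin{Lemma}\label{notproper}
The form $\sigma$ is not proper, and $\omega$ does not vanish identically on the leaves of
$\F$.
\end{Lemma}

\begin{proof}
Take a short arc $a\subset A$ starting at $x_0$, and a ray $b(t)$ in $B$ from $y_0$ towards $x_0$.
Let $x'$ be the first point at which the closure of the ray meets $a$, and choose
$x''\in a\setminus\{x'\}$. Before the ray reaches $x'$, Lemma \ref{rect} shows that $a\times b[0,t]$
lies in a leaf and that $[x'',x';y_0,b(t)]=0$. Since $b(t)\to x'$, the form $\sigma$ is not
proper. The same rectangles have unbounded $\omega$-area, because $\omega$ is positive.
\end{proof}

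Now let $\vs\in\Z$ be smooth and not a multiple of $\omega$. Since $d$ is odd, $L_\vs$ has a real
eigenvalue $c$. By Lemmas \ref{proper} and \ref{notproper} it has no other. We fix
\[\sigma=\vs-c\,\omega.\]
Lemma \ref{kappa} applies to $\sigma$, with $\mu>0$. By (\ref{coc}), if $|\kappa(x,x',y)|=\mu$ then
the extremum hypothesis of Lemma \ref{same} holds for every ordering of the triple, both
for rows and for columns.

\begin{Lemma}\label{simple}
Zero is a simple eigenvalue of $L_\sigma$ on $E^s$. In particular $k=1$ and $U=\G$.
\end{Lemma}

\begin{proof}
Choose $x$ with $\kappa(x_0,x,y_0)=\mu$, and then $z$ with $\kappa(x_0,x,z)=-\mu$. Lemma \ref{same},
applied in the row $y_0$ and in the column $x_0$, gives $x\in A\cap B$ and $z\in B$. Let $a$ be an
arc in $A$ from $x_0$ to $x$.

Suppose $k\geq2$. The intersection of $a$ with the sphere $B\cup\{x_0\}$ is a compact subset of
an arc. It has empty interior in the sphere, and by Alexander duality it does not
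separate it. So $B\setminus a$ is connected and dense in $B$, and it contains $y_0$. By Lemma
\ref{rect}, $\kappa(x_0,x,\cdot)=\mu$ on $B\setminus a$. By continuity $\kappa(x_0,x,z)=\mu$, a contradiction.

Thus $k=1$. By Lemma \ref{notproper} there is a point of $U$ at which $\omega$ pairs the lines
$K^s$ and $K^u$ non-trivially. The image of $L_\sigma$ is $\omega$-orthogonal to $K^u$, so it does not
contain $K^s$. Hence zero is a simple eigenvalue at this point, and so everywhere.
\end{proof}

\subsection{Monotonicity}

The sets $A(x,y)$ and $B(x,y)$ are now curves. For $x'\in A(x,y)$, the subspace $\ell^u(x')$ is
the graph of a linear map $P:\ell^u(x)\to\ell^s(y)$. For $y'\in B(x,y)$, the subspace $\ell^s(y')$ is
the graph of a map $P':\ell^s(y)\to\ell^u(x)$. Define quadratic forms
\[Q_{x,x'}(u)=\sigma(u,Pu),\qquad Q'_{y,y'}(v)=\sigma(v,P'v).\]

\begin{Lemma}\label{mono}
The point $x$ divides $A(x,y)$ into two rays. The form $Q_{x,x'}$ is positive definite for
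$x'$ on one ray and negative definite on the other. The same holds for $B(x,y)$ and
$Q'_{y,y'}$.
\end{Lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. The set of
$x'\in A(x,y)\setminus\{x\}$ with $\kappa(x,x',y)=\mu$ is closed, and it is non-empty by Lemma
\ref{same}. It is also open. Indeed, for $x'$ in this set Lemma \ref{same} gives
$x\in B(x',y)$. An arc from $y$ to $x$ in $B(x',y)$ misses a short arc of $A(x,y)$ around $x'$.
So for $x''$ in the short arc, Lemma \ref{rect} and (\ref{coc}) give
\[\kappa(x,x',y)-\kappa(x,x'',y)=[x',x'';y,x]=0.\]
The same applies to the value $-\mu$. Hence $A(x,y)\setminus\{x\}$ has two components, on which
$\kappa(x,\cdot,y)$ equals $\mu$ and $-\mu$.

Extend $\Pi$ to a neighbourhood of the arc from $(x,y)$ to $(x',y)$. Let $(x,y_t)$ be a curve in
the column $x$, with $y_0=y$, whose velocity projects to $u\in\ell^u(x)$. The loop defining
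$[x,x';y,y_t]$ projects to a triangle with vertices $0$, $t(u+Pu)$ and $tu$, up to $o(t)$.
Therefore
\begin{equation}\label{tri}
[x,x';y,y_t]=-\tfrac12t^2Q_{x,x'}(u)+o(t^2).
\end{equation}
Assume $\kappa(x,x',y)=\mu$; the other sign is treated in the same way. The left hand side of
(\ref{tri}) is then non-positive, so $Q_{x,x'}\geq0$.

Suppose $Q_{x,x'}(u)=0$ with $u\neq0$. Then $Pu=0$, so $u\in\ell^u(x')$. Take a curve $(x',y_t)$
through $(x',y)$ whose velocity projects to $u$, and a curve $(x'_s,y)$ through $(x',y)$ whose
velocity projects to a vector $v$ with $\sigma(v,u)=1$. By (\ref{coc}),
\[\kappa(x,x'_s,y_t)-\mu=-[x',x'_s;y,x]+[x,x';y,y_t]+[x',x'_s;y,y_t].\]
Since $x\in B(x',y)$, the first term on the right is $O(s^2)$ by the version of (\ref{tri})
for columns. The second is $o(t^2)$ by (\ref{tri}) with $x$ and $x'$ exchanged. The third is
$st+o(s^2+t^2)$ by (\ref{small}). If $s=\eps t$ with $\eps>0$ small, the sum is positive for
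small $t\neq0$. This contradicts $\kappa\leq\mu$.
\end{proof}

We need a quantitative version. There are $c>0$ and an integer $N$ such that
\begin{equation}\label{quant}
|Q_{x,x'}(u)|\geq c\,\delta^N|u|^2
\end{equation}
when $x'$ is at distance $\delta\leq1$ from $x$ along $A(x,y)$, and similarly for $Q'$. For
$\delta=1$ this follows from Lemma \ref{mono} and compactness. In general, flow backwards
until the distance is one. This takes time $O(1+|\log\delta|)$, preserves $Q$, and shrinks $u$
at most exponentially.

Let $E_1\subset T\G$ be the $\omega$-orthogonal complement of $K^s\oplus K^u$. It is a smooth bundle,
and $d\Pi$ identifies it with $V$. On $E_1$ the endomorphism $L_\sigma$ has no real eigenvalue.
Let $J$ be the complex structure on $E_1$ that acts by $i$ on the generalized eigenspaces
of $L_\sigma$ whose eigenvalue has positive imaginary part. It is a fixed real polynomial
in $L_\sigma$. Hence it is smooth and $\Gamma$-invariant, it preserves $E^s\cap E_1$ and $E^u\cap E_1$, and
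$\sigma(J\cdot,\cdot)=\sigma(\cdot,J\cdot)$.

For $p=(x,y)$ in a leaf of $\F$ we regard $J_p$ as an endomorphism of $V$. Decompose
$w\in V$ as $w^u+w^s\in\ell^u(x)\oplus\ell^s(y)$, and set $R_p(w)=\sigma(w^u,w^s)$. The definitions give
\begin{gather}
R_p(J_pw)=-R_p(w),\label{anti}\\
R_{(x',y)}(w)=R_p(w)-Q_{x,x'}(w^u),\qquad
R_{(x,y')}(w)=R_p(w)+Q'_{y,y'}(w^s).\label{incr}
\end{gather}

\subsection{Smoothness of the weak bundles}

We shall play (\ref{anti}) against (\ref{incr}) in order to read off $E^s$ and $E^u$ from the
jets of $J$. The following lemma, in the spirit of \cite{Gr}, then gives smoothness on an
open set.

\begin{Lemma}\label{select}
Let $Y$ be a Grassmannian and $\mathcal Y\subset\re^q\times Y$ a semi-algebraic set. Let $O$ be a
manifold, $j:O\to\re^q$ a smooth map and $e:O\to Y$ a continuous map. Suppose that for a
dense set of $p\in O$ the fibre of $\mathcal Y$ over $j(p)$ is finite and contains $e(p)$. Then
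$e$ is smooth on a non-empty open set.
\end{Lemma}

\begin{proof}
By cell decomposition \cite{BCR}, $\re^q$ is a finite union of embedded analytic
submanifolds with the following property. Over each of them, either all fibres of
$\mathcal Y$ are infinite, or $\mathcal Y$ is a finite disjoint union of graphs of analytic maps.
These submanifolds are locally closed, so $j$ maps some non-empty open set into one of
them, necessarily of the second kind. By continuity, $e$ is there locally the
composition of $j$ with one of the analytic maps.
\end{proof}

\begin{Lemma}\label{open}
The bundles $E^s$ and $E^u$ are smooth on a non-empty open subset of $\G$.
\end{Lemma}

\begin{proof}
We work in a chart of $\F$ with Darboux coordinates on the transversal, so that $V$ is a
fixed space and $J$ is a smooth matrix function.

{\it Step 1: periodic points.} Let $p=(x_0,y_0)=(\ga^-,\ga^+)$ be periodic. The element $\ga$
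acts linearly on $V$ and contracts the line $B=B(p)$. Choose a smooth global coordinate $t$
on $B$ in which $\ga$ is $t\mapsto\nu t$, with $|\nu|<1$. Along $B$ we have $J(\nu t)=\ga J(t)\ga^{-1}$.
Differentiating $j$ times and iterating gives
\[J^{(j)}(t)=\nu^{ij}\ga^{-i}J^{(j)}(\nu^it)\,\ga^i\qquad\mbox{for all }i\geq 1.\]
The rates of expansion and contraction of the flow are uniform. So there is $N_1$,
independent of $p$, such that the right hand side tends to zero as $i\to\infty$ when $j>N_1$.
Thus $J(t)=\sum_{j\leq N_1}t^jJ_j$, and $\ga J_j\ga^{-1}=\nu^jJ_j$. If $w\neq0$ lies in the sum of the
generalized eigenspaces of $\ga$ of smallest modulus, it follows that $J_jw=0$ for $j\geq1$.
Then $J(t)w$ is constant along $B$. The same conclusions hold along $A(p)$.

{\it Step 2: the lines $K^s$ and $K^u$.} Let $N$ be as in (\ref{quant}). Call a line in $T_p\F$
{\it special} if it is tangent at $p=\beta(0)$ to a regular smooth curve $\beta$ in the leaf such
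that
\[J_{\beta(t)}w=J_pw+O(t^{N+1})\qquad\mbox{for some }w\neq0.\]
This is a semi-algebraic condition on the line and on the $N$-jet of $J$ along the plaque
at $p$. By Step 1, $K^s$ and $K^u$ are special at periodic points.

These two lines cut the projective line of $T_p\F$ into two open arcs. Write
$\beta(t)=(x(t),y(t))$. By Lemma \ref{mono}, for directions in one of the two arcs the
increments (\ref{incr}) caused by moving $x$ to $x(t)$ and then $y$ to $y(t)$ have the same
sign. Both displacements have length comparable to $|t|$. So by (\ref{quant}) the form
$R_{\beta(t)}-R_p$ is definite for small $t\neq0$, and
\[|R_{\beta(t)}(w)-R_p(w)|\geq c\,|t|^N|w|^2\qquad\mbox{for all }w\in V.\]
If such a direction were special, (\ref{anti}) would give
\[R_{\beta(t)}(w)+R_{\beta(t)}(J_pw)=O(t^{N+1}),\qquad R_p(w)+R_p(J_pw)=0,\]
which is impossible. So this arc contains no special line.

At periodic points, $K^s$ and $K^u$ therefore belong to the boundary of the set of special
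lines. This boundary is a finite set, and it depends semi-algebraically on the jet of
$J$. By Lemma \ref{select}, applied twice, $K^s$ and $K^u$ are smooth on a non-empty open set
$O$.

{\it Step 3: the subspaces $\ell^u$ and $\ell^s$.} After shrinking $O$, choose a smooth vector
field spanning $K^u$. The derivatives of $J$ along it of orders $0,\dots,N_1$ are smooth
functions on $O$, and they all preserve $\ell^u$. We claim that at a periodic point
$p=(x_0,y_0)$ they preserve no other Lagrangian subspace $\ell\subset V$.

By Step 1, such an $\ell$ is invariant under $J_{(x_0,y)}$ for every $y\in B(p)$. Because $\ell$ is
Lagrangian, $\ell\cap\ell^u(x_0)$ lies in the radical of $R_{(x_0,y)}|_\ell$. So $R_{(x_0,y)}$ and
$J_{(x_0,y)}$ both descend to $\bar\ell=\ell/(\ell\cap\ell^u(x_0))$, and the map $w\mapsto w^s\in\ell^s(y_0)$ is
injective on $\bar\ell$. Fix $y_1\in B(p)\setminus\{y_0\}$ and let $y=\ga^{-i}y_1$. Then
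\[R_{(x_0,y)}(w)=R_p(w)+Q'_{y_0,y_1}(\ga^iw^s).\]
The form $Q'_{y_0,y_1}$ is definite and $\ga$ expands $\ell^s(y_0)$. Hence $R_{(x_0,y)}$ is definite on
$\bar\ell$ for large $i$. By (\ref{anti}) this forces $\bar\ell=0$, as claimed.

Lemma \ref{select} now shows that $\ell^u$ is smooth on a smaller open set, and we can argue
in the same way for $\ell^s$. Finally, $E^u$ is the sum of $K^u$ and the lift of $\ell^u$ to $E_1$, and
similarly for $E^s$.
\end{proof}

The passage from an open set to all of $\Sigma$ is a bootstrap of the kind used for
conjugacies in \cite{Ll}.

\begin{Lemma}\label{boot}
The weak bundles are smooth on $\Sigma$.
\end{Lemma}

\begin{proof}
Embed the bundle of $n$-planes in $T\Sigma$ in a Euclidean space, and regard the weak
unstable bundle as a $C^1$ map $E$ from $\Sigma$ to this space. Let $f$ be the time one map.
Then $E=\Phi\circ E\circ f$, where $\Phi$ is a smooth compactly supported extension of the action
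of $df^{-1}$.

By Lemma \ref{open} there is a point $p_0$ with dense backward orbit, and a radius $\eps$, such
that $E$ is smooth near the closed strong stable ball of radius $\eps$ about $p_0$. The map
$f$ sends such balls into such balls, with derivative of norm at most some $\vartheta<1$. So $E$
is smooth on the ball about each $p=f^{-i}p_0$. Let $a_q(p)$ be one plus the supremum of the
$q$-th leafwise derivative of $E$ on this ball.

Differentiate $E=\Phi\circ E\circ f$ along the ball $q$ times. One term is bounded by
$\Lambda\vartheta^qa_q(fp)$, where $\Lambda=\sup\|d\Phi\|$. Every other term is bounded by a constant times a
product $\|D^{j_1}E\|\cdots\|D^{j_m}E\|$ with $\sum(j_i-1)\leq q-2$. Since $E$ is $C^1$, interpolation
gives $\|D^jE\|\leq Ca_q^{(j-1)/(q-1)}$. Hence
\[a_q(p)\leq\Lambda\vartheta^q\,a_q(fp)+C_q\,a_q(fp)^{(q-2)/(q-1)}.\]
If $q$ is so large that $\Lambda\vartheta^q<1$, it follows that $a_q(f^{-i}p_0)$ is bounded in $i$. The
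bounds extend to the whole backward orbit of the flow, which is dense. By the
Arzel\`a--Ascoli theorem, $E$ is uniformly smooth along all strong stable leaves. It is also
uniformly smooth along the weak unstable leaves, to which it is tangent. By Journ\'e's
lemma \cite{Jo} it is smooth. The weak stable bundle is handled by reversing time.
\end{proof}

\subsection{End of the proof of Theorem B}

Let $\tau$ be a stabilizing form, and normalize $X$ so that $\tau(X)=1$. Then $E^s$ and $E^u$ are
the intersections of the weak bundles with $\ker\tau$, so they are smooth.

We claim that $\tau$ is a contact form. Suppose $d\tau$ is degenerate. It is not zero, so the
arguments above apply with $\sigma=d\tau$, and by Lemma \ref{kappa} its cross ratio is bounded.
To get a contradiction we compute this cross ratio. On the weak stable leaf $y$ of
$\widetilde\Sigma$ write $\tau=db^s_y$, and on the weak unstable leaf $x$ write $\tau=db^u_x$. The difference
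$b^s_y-b^u_x$ is a constant $g(x,y)$ on the orbit $(x,y)$. By Stokes' theorem,
\[[x,x';y,y']_{d\tau}=g(x',y)-g(x,y)+g(x,y')-g(x',y').\]
Let $\ga\neq1$, and let $T_+>0$ and $T_->0$ be the times by which $\ga$ and $\ga^{-1}$ advance the
orbits $(\ga^-,\ga^+)$ and $(\ga^+,\ga^-)$ respectively. Then $b^u_{\ga^-}\circ\ga=b^u_{\ga^-}+T_+$ and
$b^u_{\ga^+}\circ\ga=b^u_{\ga^+}-T_-$. Choosing $b^s_{\ga^jz}=b^s_z\circ\ga^{-j}$, we obtain
\[[\ga^-,\ga^+;z,\ga^jz]_{d\tau}=-j\,(T_++T_-),\]
which is unbounded. This proves the claim.

We can now apply the main theorem of \cite{BFL}: a smooth contact Anosov flow with smooth
$E^s$ and $E^u$ is, up to finite covers and a smooth change of parameter, the geodesic flow
of a closed locally symmetric space of negative curvature. In the notation of Section 2,
a finite cover of $\Sigma$ is thus $\Gamma_0\backslash G/K_0$, and $\omega$ and $\vs$ become closed forms
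annihilated by the geodesic vector field.

Lift these forms to $\Gamma_0\backslash G$ and expand them in a left-invariant coframe that
diagonalizes ${\rm ad}\,H$. The coefficients of non-zero weight are bounded and are rescaled
exponentially by the flow, so they vanish. The others are invariant, so they are constant
by Moore's ergodicity theorem. Hence both forms are locally homogeneous. They are linearly
independent, so by (\ref{centre}) the algebra $\mathfrak k_0$ has non-trivial centre. For the real,
complex, quaternionic and Cayley hyperbolic spaces $\mathfrak k_0$ is respectively
\[\mathfrak{so}(n-1),\qquad\mathfrak u(n/2-1),\qquad\mathfrak{sp}(n/4-1)\oplus\mathfrak{sp}(1),\qquad\mathfrak{so}(7).\]
Since $n\geq4$, only the complex case is possible. \qed

\section{Proof of Theorem C}

Let $\tau$ be the 1-form with kernel $E^s\oplus E^u$ and $\tau(X)=1$, and suppose that it is of class
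$C^1$. It is invariant under the flow, so $d\tau\in\Z$.

We first show that $d\tau$ is not a multiple of $\omega$, by the argument of \cite[Section 5]{DP2}.
Suppose $d\tau=c\,\omega$. By the remark at the start of Section 2, $c\neq0$, so $\omega$ is exact.
Since $n\geq3$, the map $\pi^*$ is injective on $H^2(M,\re)$, and therefore $\Omega=d\theta$. The form
$\tau+c\la-c\,\pi^*\theta$ is closed, so it equals $\pi^*\beta+du$ for a smooth closed 1-form $\beta$ on $M$
and a $C^1$ function $u$. Evaluating on $X$ at a unit vector $v$ gives
\[Xu=1+c-(c\,\theta+\beta)(v),\]
and $u$ is smooth by \cite{LMM}. Theorem B of \cite{DP2} states that if $h$ is a function and
$\alpha$ a 1-form on $M$, and $h+\alpha(v)$ is a smooth coboundary of an Anosov magnetic flow, then
$h=0$ and $\alpha$ is exact. Hence $c\,\theta+\beta$ is exact and $\Omega=0$, contrary to our assumption.

For odd $n$ this contradicts Theorem B, which proves (1). Under the hypotheses of (2), $\tau$
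is a smooth stabilizing form and $d\tau$ is not a multiple of $\omega$. By Theorem B and Section
2, a finite cover of the energy level carries the form $\omega=\omega_{aH+bZ}$, and it is a
K\"ahler level unless $b=0$. The form $d\tau$ is also locally homogeneous, and it is exact. The
form $\omega_H$ is exact, while $\omega_Z$ is not: it is cohomologous to $\omega_{Z+Z_1}$, because $\omega_{Z_1}$
is the differential of a $K_0$-invariant 1-form. So $d\tau$ is a multiple of $\omega_H$. Since it is not
a multiple of $\omega$, we have $b\neq0$. \qed

\begin{thebibliography}{99}

\bibitem{BFL} Y. Benoist, P. Foulon, F. Labourie, {\it Flots d'Anosov \`a distributions
stable et instable diff\'erentiables}, J. Amer. Math. Soc. {\bf 5} (1992), 33--74.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} B.H. Bowditch, {\it Uniform hyperbolicity of the curve graphs}, Pacific J.
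Math. {\bf 269} (2014), 269--280.

\bibitem{BG} M. Brin, M. Gromov, {\it On the ergodicity of frame flows}, Invent. Math.
{\bf 60} (1980), 1--7.

\bibitem{BIW} M. Burger, A. Iozzi, A. Wienhard, {\it Surface group representations with
maximal Toledo invariant}, Ann. of Math. {\bf 172} (2010), 517--566.

\bibitem{CFP1} K. Cieliebak, U. Frauenfelder, G.P. Paternain, {\it Symplectic topology of
Ma\~n\'e's critical values}, Geom. Topol. {\bf 14} (2010), 1765--1870.

\bibitem{CFP2} K. Cieliebak, U. Frauenfelder, G.P. Paternain, {\it Stability is not open},
arXiv:0908.2540.

\bibitem{CGIP} G. Contreras, J.-M. Gambaudo, R. Iturriaga, G.P. Paternain, {\it The
asymptotic Maslov index and its applications}, Ergodic Theory Dynam. Systems {\bf 23}
(2003), 1415--1443.

\bibitem{DP1} N.S. Dairbekov, G.P. Paternain, {\it Longitudinal KAM-cocycles and action
spectra of magnetic flows}, Math. Res. Lett. {\bf 12} (2005), 719--729.

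\bibitem{DP2} N.S. Dairbekov, G.P. Paternain, {\it Rigidity properties of Anosov optical
hypersurfaces}, arXiv:math/0508316.

\bibitem{Go} A. Gogolev, {\it Rigidity from the strong unstable foliation for
higher-dimensional Anosov and partially hyperbolic flows}, arXiv:2609.38787.

\bibitem{GR} A. Gogolev, F. Rodriguez Hertz, {\it Symplecto-rigidity and bootstrap for
Anosov symplectomorphisms and contact Anosov flows}, arXiv:2609.10769.

\bibitem{Gr} M. Gromov, {\it Rigid transformations groups}, in G\'eom\'etrie
diff\'erentielle, Travaux en Cours {\bf 33}, Hermann, 1988, 65--139.

\bibitem{Ha} U. Hamenst\"adt, {\it Invariant two-forms for geodesic flows}, Math. Ann.
{\bf 301} (1995), 677--698.

\bibitem{Jo} J.-L. Journ\'e, {\it A regularity lemma for functions of several variables},
Rev. Mat. Iberoamericana {\bf 4} (1988), 187--193.

\bibitem{Ka} M. Kanai, {\it Geodesic flows of negatively curved manifolds with smooth
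stable and unstable foliations}, Ergodic Theory Dynam. Systems {\bf 8} (1988), 215--239.

\bibitem{Kl} W. Klingenberg, {\it Riemannian manifolds with geodesic flow of Anosov type},
Ann. of Math. {\bf 99} (1974), 1--13.

\bibitem{Li} C. Liverani, {\it On contact Anosov flows}, Ann. of Math. {\bf 159} (2004),
1275--1312.

\bibitem{Ll} R. de la Llave, {\it Smooth conjugacy and S-R-B measures for uniformly and
non-uniformly hyperbolic systems}, Comm. Math. Phys. {\bf 150} (1992), 289--320.

\bibitem{LMM} R. de la Llave, J.M. Marco, R. Moriy\'on, {\it Canonical perturbation theory
of Anosov systems and regularity results for the Liv\v sic cohomology equation}, Ann. of
Math. {\bf 123} (1986), 537--611.

\bibitem{MP} W.J. Merry, G.P. Paternain, {\it Stability of Anosov Hamiltonian structures},
arXiv:0903.3969.

\bibitem{Ot} J.-P. Otal, {\it Sur la g\'eom\'etrie symplectique de l'espace des
g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana
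{\bf 8} (1992), 441--456.

\bibitem{P3} G.P. Paternain, {\it On Anosov energy levels of Hamiltonians on twisted
cotangent bundles}, Bol. Soc. Brasil. Mat. {\bf 25} (1994), 207--211.

\bibitem{Pa} G.P. Paternain, {\it On the regularity of the Anosov splitting for twisted
geodesic flows}, Math. Res. Lett. {\bf 4} (1997), 871--888.

\bibitem{PP} G.P. Paternain, M. Paternain, {\it On Anosov energy levels of convex
Hamiltonian systems}, Math. Z. {\bf 217} (1994), 367--376.

\end{thebibliography}

\end{document}
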